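\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\title{The Optimal Exponent for Heavy-Tailed Mean Estimation\\ via a Supporting Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimating the mean $\mu$ of a distribution when the only prior
information is a bound $\E\,\phi(X-\mu)\le B$ on an even moment.
\citet{vPZ} showed that the minimax probability $\beta_n(\Delta)$ of missing
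$\mu$ by more than a fixed margin $\Delta$ decays at the Hellinger exponent
$r(\Delta)$ between the classes with means $\pm\Delta$. They also showed that a
monotone $M$-estimator, computed from a convex problem in two variables, has
error probability at most $e^{-nr(\Delta)}$ for every $n$. We give a short,
self-contained proof of this theorem. The estimator is read off from a
supporting plane of one concave function on $\R^2$, which is defined using
finitely supported distributions only. The proof needs no relaxed problem, no
weak compactness, no truncation of measures and no large-deviation theorem. It
dispenses with the growth condition on $\phi$, and it makes the lower bound
non-asymptotic:
$\beta_n(\Delta)\ge\frac12\exp\bigl(-nr(\Delta)-\sqrt{2n(e^{r(\Delta)}-1)}\bigr)$
for all $n\ge1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X_1,\dots,X_n$ be independent real observations from a common distribution
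whose mean $\mu$ is to be estimated. Fix an even continuous function
$\phi:\R\to[0,\infty)$ that is non-decreasing on $[0,\infty)$, and a constant
$B>\phi(0)$. The distribution is assumed to belong to the \emph{symmetric moment
class}
\begin{equation}\label{eq:class}
 \cC_\mu:=\bigl\{\PP:\ \E_\PP|X|<\infty,\ \ \E_\PP X=\mu,\ \
 \E_\PP\,\phi(X-\mu)\le B\bigr\}.
\end{equation}
The standard examples have $\phi(x)=|x|^\alpha$ with $\alpha>1$, but $\phi$ need
not be convex. An estimator is a measurable map $\mu_n:\R^n\to\R$. Its
worst-case error probability at a margin $\Delta>0$ is
\[
 \beta_n(\mu_n;\Delta):=\sup_{\mu\in\R}\ \sup_{\PP\in\cC_\mu}
 \max\bigl\{\PP[\mu_n>\mu+\Delta],\ \PP[\mu_n<\mu-\Delta]\bigr\},
\]
and $\beta_n(\Delta)$ denotes the infimum of this quantity over all estimators.

The main theorem of \citet[Theorem~2, with Theorem~1 and Proposition~2]{vPZ}
states that, for super-linear $\phi$, the sequence
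$-\frac1n\log\beta_n(\Delta)$ converges to the Hellinger exponent
\begin{equation}\label{eq:r}
 r(\Delta):=-\log\sup_{\PP_-\in\cC_{-\Delta},\ \PP_+\in\cC_\Delta}
 \int\sqrt{\dd\PP_-\,\dd\PP_+}.
\end{equation}
It also identifies $r(\Delta)$ with two design rates. The first, $r_M(\Delta)$,
is the best rate that an exponential moment bound certifies for a monotone
$M$-estimator. The second, $r_M'(\Delta)$, is the best rate certified by a
two-parameter family of logarithmic envelopes. The resulting estimator has error
probability at most $e^{-nr(\Delta)}$ at every sample size.

We prove all of these statements in Theorem~\ref{thm:main}, without assuming
super-linearity, and obtain the two-sided bound
\begin{equation}\label{eq:two-sided}
 \tfrac12\exp\Bigl(-nr(\Delta)-\sqrt{2n\,(e^{r(\Delta)}-1)}\Bigr)
 \ \le\ \beta_n(\Delta)\ \le\ e^{-nr(\Delta)}\qquad(n\ge1).
\end{equation}
The idea is to work with a much smaller problem than \eqref{eq:r}. Let $c$ be
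the supremum of the same integral over pairs that are finitely supported, are
mirror images of each other, and satisfy the moment bound strictly. For such
pairs the statistical lower bound is a short computation. A supporting plane for
the smaller problem gives envelopes of rate $-\log c$. Envelope inequalities
hold pointwise, so they apply to every distribution in the class, and we get
\begin{equation}\label{eq:chain}
 r(\Delta)\ \le\ -\log c\ \le\ r_M'(\Delta)\ \le\ r_M(\Delta)\ \le\ r(\Delta),
\end{equation}
where the last step is the Cauchy--Schwarz inequality. Because the chain closes,
we never have to show directly that the three restrictions cost nothing.

\subsection{Related Work}

\subsubsection{Estimation under Moment Bounds}

\citet{catoni} introduced estimating functions confined between two logarithmic
envelopes and used them to obtain sub-Gaussian deviations under a variance
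bound. \citet{lee}, \citet{chen} and \citet{bhatt} adapted the envelopes to
moments of order $\alpha\in(1,2)$, where \citet{devroye} had proved lower bounds
of the right order. The optimized envelopes and the exact exponent are due to
\citet{vPZ}, whose proof is the only earlier one we know.

The functions inside these logarithms are affine combinations of the constraint
functions. Such combinations also occur in dual formulas for minimum divergences
\citep{agrawal,shekhar} and in the description of e-variables for constrained
hypotheses \citep{clerico,larsson}. \citet{shekhar} likewise start from finitely
supported distributions, and then lift their formula to general ones by a
separate argument.

\subsubsection{Testing Convex Hypotheses}

\citet{huber} constructed minimax location estimators for the same over- and
undershoot criterion by inverting monotone tests. Tests between convex sets of
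distributions with errors controlled by the largest Hellinger affinity go back
to \citet{lecam} and \citet{birge}. \citet{gjn} compute such tests by convex
optimization, and \citet{donoho} and \citet{polyanskiy} use convexity to match
two-point bounds in estimation. These results do not by themselves give a
monotone test function between two-parameter envelopes, and we do not invoke
them. For two simple hypotheses the exact exponent is due to \citet{chernoff}.
Finite-sample lower bounds by exponential tilting are due to \citet{sgb}.

\subsection{Contributions}

\begin{enumerate}
\item \textbf{A Short Proof (Main Contribution).}
Sections~\ref{sec:estimators} and~\ref{sec:matching} contain a complete proof of
the theorem. Apart from the inequalities of Markov, Jensen and Cauchy--Schwarz,
the only result we quote is that a concave function on a convex subset of $\R^2$
has a supporting plane at each interior point.
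\item \textbf{A Finite-Sample Converse.}
The lower bound in \eqref{eq:two-sided} depends on the class only through
$r(\Delta)$. It therefore turns small-margin expansions of $r$ into sharp
high-confidence constants, with no limit theorem specific to the class
(Section~\ref{sec:confidence}).
\end{enumerate}

\paragraph{Relation to prior work.}
From \citet{vPZ} we keep the formulation, the envelopes and their product
condition, the use of mirror pairs, and the dilation that moves the two means
strictly beyond $\pm\Delta$. Obtaining multipliers from a supporting plane of a
value function is a standard device in convex programming and moment problems
\citep{kemperman,rockafellar}. The simplification comes from applying it to the
restricted problem, from closing \eqref{eq:chain} without statistics, and from
correcting the sign of a multiplier afterwards by a pointwise inequality.
Table~\ref{tab:compare} compares the two proofs.

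\begin{table}[ht]
\centering\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.55\textwidth}
                   >{\raggedright\arraybackslash}p{0.40\textwidth}@{}}
\toprule
Step in \citet{vPZ} & Counterpart here\\
\midrule
Symmetrization of pairs (their Proposition~1); truncation and mean correction of
near-maximizers (their Appendix~B)
& Not needed, because \eqref{eq:chain} closes\\[4pt]
A relaxed problem, shown to have the same value by shrinkage, data processing
and an intermediate-value argument (their Proposition~3)
& Projection of a point onto $[-\Delta,\Delta]$ (Lemma~\ref{lem:monotone})\\[4pt]
Lagrange duality over pairs of measures with six multipliers, followed by
symmetrization; separate proofs of attainment and finiteness
& One supporting plane (Proposition~\ref{prop:plane})\\[4pt]
Prokhorov's theorem and weak semicontinuity of the affinity
& Not needed, as no maximizing pair is used\\[4pt]
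Chernoff's theorem on the Bayes error
& Jensen's inequality (Proposition~\ref{prop:lower})\\
\bottomrule
\end{tabular}
\caption{The steps of the original proof and what replaces them.}
\label{tab:compare}
\end{table}

\section{Monotone \texorpdfstring{$M$}{M}-Estimators}\label{sec:estimators}

The margin $\Delta>0$ is fixed in this section and the next. We first define the
two design rates and prove the last two inequalities in \eqref{eq:chain}.

\subsection{Exponential Moment Constraints}

Let $\psi:\R\to\R$ be non-decreasing, and put
$\Psi_n(\theta):=\sum_{i=1}^n\psi(X_i-\theta)$. An estimator $\mu_n$ is an
\emph{$M$-estimator for $\psi$} if $\Psi_n(\theta)\ge0$ for all $\theta<\mu_n$
and $\Psi_n(\theta)\le0$ for all $\theta>\mu_n$. We say that $\psi$ is
\emph{feasible at rate $s\in\R$} if
\begin{equation}\label{eq:feasible}
 \E_{\PP_-}e^{\psi(X)}\le e^{-s}\quad\text{and}\quad
 \E_{\PP_+}e^{-\psi(X)}\le e^{-s}
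 \qquad\text{for all }\PP_-\in\cC_{-\Delta},\ \PP_+\in\cC_\Delta.
\end{equation}
The rate $r_M(\Delta)$ is the supremum of all $s$ at which some non-decreasing
$\psi$ is feasible. The following facts are standard; compare \citet{catoni},
\citet{gjn} and \citet[Section~2.1]{vPZ}.

\begin{lemma}[Consequences of feasibility]\label{lem:feasible}
Let $\psi$ be non-decreasing and feasible at rate $s$.
\begin{enumerate}
\item[(a)] We have $s\le r(\Delta)$. Hence $r_M(\Delta)\le r(\Delta)$.
\item[(b)] Every $M$-estimator for $\psi$ satisfies
$\beta_n(\mu_n;\Delta)\le e^{-ns}$.
\item[(c)] If $s>0$, an $M$-estimator for $\psi$ exists for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Cauchy--Schwarz, every pair in \eqref{eq:r} satisfies
\[
 \int\sqrt{\dd\PP_-\,\dd\PP_+}
 =\int\sqrt{e^{\psi}\,\dd\PP_-}\,\sqrt{e^{-\psi}\,\dd\PP_+}\le e^{-s}.
\]

(b) Let the data have law $\PP\in\cC_\mu$. If $\mu_n>\mu+\Delta$, then
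$e^{\Psi_n(\mu+\Delta)}\ge1$. The variables $X_i-\mu-\Delta$ are independent
with law in $\cC_{-\Delta}$, so this event has probability at most $e^{-ns}$ by
Markov's inequality. For $\mu_n<\mu-\Delta$, use $e^{-\Psi_n(\mu-\Delta)}$ and
$\cC_\Delta$ instead.

(c) Taking $\PP_\pm=\delta_{\pm\Delta}$ in \eqref{eq:feasible} gives
$\psi(-\Delta)<0<\psi(\Delta)$. The non-increasing function $\Psi_n$ thus takes
both signs, so $\mu_n:=\inf\{\theta:\Psi_n(\theta)\le0\}$ is finite and has the
required property. It is measurable because $\{\mu_n<t\}$ is the union of the
events $\{\Psi_n(\theta)\le0\}$ over rational $\theta<t$.
\end{proof}

\subsection{Two-Parameter Envelopes}

For $\lambda=(\lambda_1,\lambda_2)$ define
\[
 g_\lambda(x):=1+\lambda_1(x+\Delta)+\lambda_2\bigl(\phi(x+\Delta)-B\bigr),
 \qquad
 C:=\{\lambda\in\R\times[0,\infty):\ g_\lambda>0\text{ on }\R\}.
\]
The rate $r_M'(\Delta)$ is the supremum of all $s$ for which some $\lambda\in C$
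and some non-decreasing $\psi$ satisfy
\begin{equation}\label{eq:sandwich}
 -\log g_\lambda(-x)+s\ \le\ \psi(x)\ \le\ \log g_\lambda(x)-s
 \qquad(x\in\R).
\end{equation}
Since $\phi$ is even, $-\log g_\lambda(-x)$ and $\log g_\lambda(x)$ are exactly
the envelopes $\psi_l^\lambda(x)$ and $\psi_u^\lambda(x)$ of \citet{vPZ}. By
\eqref{eq:class}, we have $\E_{\PP_-}g_\lambda(X)\le1$ on $\cC_{-\Delta}$ and
$\E_{\PP_+}g_\lambda(-X)\le1$ on $\cC_\Delta$. Thus \eqref{eq:sandwich} implies
\eqref{eq:feasible}, and
\begin{equation}\label{eq:easy}
 r_M'(\Delta)\le r_M(\Delta)\le r(\Delta).
\end{equation}

The two sides of \eqref{eq:sandwich} are correctly ordered if and only if
\begin{equation}\label{eq:product}
 g_\lambda(x)\,g_\lambda(-x)\ge e^{2s}\qquad(x\in\R).
\end{equation}
The next lemma shows that this condition is all we need to verify.

\begin{lemma}[Monotone interpolation]\label{lem:monotone}
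Suppose that $\lambda\in C$ satisfies \eqref{eq:product}. Then
$\lambda^+:=(\max\{\lambda_1,0\},\lambda_2)$ also lies in $C$ and satisfies
\eqref{eq:product}. Moreover, with $\sgn(0)=0$, the function
\begin{equation}\label{eq:psi}
 \psi(x):=\sgn(x)\bigl(\log g_{\lambda^+}(|x|)-s\bigr)
\end{equation}
is non-decreasing and satisfies \eqref{eq:sandwich} for $\lambda^+$. In
particular, $s\le r_M'(\Delta)$.
\end{lemma}

\begin{proof}
For the first claim, suppose that $\lambda_1<0$, and let $y$ be the point of
$[-\Delta,\Delta]$ nearest to $x$. Then $0\le y+\Delta\le|x+\Delta|$, so
$\lambda_1(y+\Delta)\le0$ and $\phi(y+\Delta)\le\phi(x+\Delta)$. Hence
$g_{\lambda^+}(x)\ge g_\lambda(y)>0$. The point nearest to $-x$ is $-y$, so
$g_{\lambda^+}(x)g_{\lambda^+}(-x)\ge g_\lambda(y)g_\lambda(-y)\ge e^{2s}$.

Now put $f:=\log g_{\lambda^+}-s$. By \eqref{eq:product} we have
$-f(-x)\le f(x)$ for all $x$, and in particular $f(0)\ge0$. Both entries of
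$\lambda^+$ are nonnegative, so $f$ is non-decreasing on $[0,\infty)$. The
function $\psi$ equals $-f(-x)$ for $x<0$, zero at $x=0$, and $f(x)$ for $x>0$.
It is therefore non-decreasing and satisfies $-f(-x)\le\psi(x)\le f(x)$, which
is \eqref{eq:sandwich}.
\end{proof}

\section{Matching Bounds}\label{sec:matching}

Let $\cF$ be the convex set of finitely supported probability mass functions on
$\R$. For $p\in\cF$ put
\[
 A(p):=\sum_x\sqrt{p(x)\,p(-x)},\qquad
 m_1(p):=\E_p[X+\Delta],\qquad
 m_2(p):=\E_p[\phi(X+\Delta)-B].
\]
Here $A(p)\in[0,1]$ is the Hellinger affinity between $p$ and its mirror image.
It is concave in $p$ because the geometric mean is concave. Call $p$
\emph{strictly feasible} if $m_1(p)=0$ and $m_2(p)<0$; the point mass
$\delta_{-\Delta}$ is an example. Define
\begin{equation}\label{eq:c}
 c:=\sup\{A(p):\ p\in\cF\text{ is strictly feasible}\}.
\end{equation}

\subsection{A Finite-Sample Two-Point Bound}

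The lower bound uses the tilting of \citet{sgb}. For a mirror pair, the tilted
log-likelihood ratio is centered by symmetry, and its variance is bounded in
terms of the affinity alone.

\begin{proposition}[Two-point bound]\label{prop:lower}
Let $p\in\cF$ be strictly feasible with $A:=A(p)>0$. For every $n\ge1$ and every
estimator $\mu_n$,
\[
 \beta_n(\mu_n;\Delta)\ \ge\ \tfrac12A^n\exp\Bigl(-\sqrt{2n\,(1/A-1)}\Bigr).
\]
\end{proposition}

\begin{proof}
The finite sum $\E_p\,\phi(t(X+\Delta))$ is continuous in $t$ and is less than
$B$ at $t=1$. Fix $t>1$ at which it is still less than $B$. If $X\sim p$, the
laws of $tX$ and $-tX$ then lie in $\cC_{-t\Delta}$ and $\cC_{t\Delta}$. Under
the first law, $\mu_n\ge0$ overshoots the mean by more than $\Delta$. Under the
second, $\mu_n<0$ undershoots it by more than $\Delta$. Each sample
$(tx_1,\dots,tx_n)$ lies in one of these two events, so
\begin{equation}\label{eq:overlap}
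 2\beta_n(\mu_n;\Delta)\ \ge\ \sum_{x_1,\dots,x_n}
 \min\Bigl\{\prod_{i=1}^np(x_i),\ \prod_{i=1}^np(-x_i)\Bigr\}.
\end{equation}

Consider the probability mass function $q(x):=\sqrt{p(x)p(-x)}/A$. On its
support put $h(x):=\frac12\log\bigl(p(x)/p(-x)\bigr)$, so that
$p(\pm x)=A\,q(x)\,e^{\pm h(x)}$. The right side of \eqref{eq:overlap} equals
$A^n\,\E\,e^{-|S|}$, where $S:=\sum_{i=1}^nh(Z_i)$ and the $Z_i$ are independent
with law $q$. Since $q$ is even and $h$ is odd, $\E_qh=0$. Also,
\[
 1+\tfrac12\E_qh^2\ \le\ \E_q\cosh h
 \ =\sum_{x:\,q(x)>0}\frac{p(x)+p(-x)}{2A}\ \le\ \frac1A .
\]
Hence $\E|S|\le\sqrt{n\,\E_qh^2}\le\sqrt{2n(1/A-1)}$. Jensen's inequality
$\E\,e^{-|S|}\ge e^{-\E|S|}$ completes the proof.
\end{proof}

\subsection{A Supporting Plane}

We use the supporting hyperplane theorem in the following form
\citep[Theorem~23.4]{rockafellar}. If $V$ is a real-valued concave function on a
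convex set $D\subseteq\R^2$ with the origin in its interior, then there are
$a,b\in\R$ such that
\begin{equation}\label{eq:support}
 V(u,v)\le V(0,0)+au+bv\qquad\text{for all }(u,v)\in D.
\end{equation}

\begin{proposition}[Multipliers]\label{prop:plane}
We have $c>0$, and there is $\lambda\in C$ such that
$g_\lambda(x)\,g_\lambda(-x)\ge c^{-2}$ for all $x\in\R$.
\end{proposition}

\begin{proof}
Perturb the two constraints in \eqref{eq:c} by setting
\[
 V(u,v):=\sup\{A(p):\ p\in\cF,\ m_1(p)=u,\ m_2(p)<v\}\in[0,1]
\]
on the set $D$ of those $(u,v)$ for which such a $p$ exists. Since $m_1,m_2$ are
affine and $A$ is concave, taking mixtures shows that $D$ is convex and $V$ is
concave. The point masses $\delta_{u-\Delta}$ show that $D$ contains the open
set $\{(u,v):\phi(u)-B<v\}$, which contains the origin. So \eqref{eq:support}
holds, with $V(0,0)=c$. Since $V(0,1)\ge V(0,0)$, we have $b\ge0$.

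For any $p\in\cF$, take $u=m_1(p)$ and let $v\downarrow m_2(p)$ in
\eqref{eq:support}. This gives
\[
 A(p)\le\E_p\,G(X),\qquad\text{where}\quad
 G(x):=c+a(x+\Delta)+b\bigl(\phi(x+\Delta)-B\bigr).
\]
Apply this to $p=(\delta_x+t^2\delta_{-x})/(1+t^2)$ with $t>0$. We have
$A(p)=2t/(1+t^2)$ if $x\ne0$, and $A(p)=1\ge2t/(1+t^2)$ if $x=0$. Therefore
\[
 2t\le G(x)+t^2\,G(-x)\qquad(x\in\R,\ t>0).
\]
Letting $t\to\infty$ shows that $G(-x)>0$ for every $x$. The choice $t=1/G(-x)$
then gives $G(x)G(-x)\ge1$. Finally, $0<G(-\Delta)=c+b(\phi(0)-B)\le c$. We may
thus take $\lambda:=(a/c,b/c)$, for which $g_\lambda=G/c$.
\end{proof}

\subsection{Equality of the Rates}

We can now prove the theorem of \citet{vPZ}, with its asymptotic converse
strengthened to part~(c).

\begin{theorem}[Matching rates]\label{thm:main}
For every class \eqref{eq:class} and every $\Delta>0$, the following hold.
\begin{enumerate}
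\item[(a)] We have $r_M'(\Delta)=r_M(\Delta)=r(\Delta)<\infty$, and
\begin{equation}\label{eq:program}
 e^{r(\Delta)}=\max_{\lambda\in C}\ \inf_{x\in\R}
 \sqrt{g_\lambda(x)\,g_\lambda(-x)}.
\end{equation}
\item[(b)] There is a maximizer $\lambda^\star$ in \eqref{eq:program} for which
$\psi^\star(x):=\sgn(x)\bigl(\log g_{\lambda^\star}(|x|)-r(\Delta)\bigr)$ is
non-decreasing, satisfies \eqref{eq:sandwich} with
$(\lambda,s)=(\lambda^\star,r(\Delta))$, and admits an $M$-estimator for every
$n\ge1$. Every $M$-estimator for $\psi^\star$, or for any other non-decreasing
function between the same bounds, satisfies
\[
 \beta_n(\mu_n;\Delta)\le e^{-nr(\Delta)}.
\]
\item[(c)] For every $n\ge1$, every estimator satisfies
\[
 \beta_n(\mu_n;\Delta)\ge
 \tfrac12\exp\Bigl(-nr(\Delta)-\sqrt{2n\,(e^{r(\Delta)}-1)}\Bigr).
\]
\end{enumerate}
In particular, $-\frac1n\log\beta_n(\Delta)\to r(\Delta)$ as $n\to\infty$.
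\end{theorem}

\begin{proof}
(a) A strictly feasible $p$ and its mirror image form one of the pairs in
\eqref{eq:r}, so $r(\Delta)\le-\log c$. Proposition~\ref{prop:plane} shows that
$-\log c$ is finite and provides $\lambda\in C$ satisfying \eqref{eq:product}
with $s=-\log c$. By Lemma~\ref{lem:monotone}, $-\log c\le r_M'(\Delta)$.
Together with \eqref{eq:easy} this proves the chain \eqref{eq:chain}, so all its
terms are equal.

This $\lambda$ has objective value at least $1/c=e^{r(\Delta)}$ in
\eqref{eq:program}. By Lemma~\ref{lem:monotone}, no point of $C$ has objective
value greater than $e^{r_M'(\Delta)}=e^{r(\Delta)}$.

(b) If $r(\Delta)>0$, take $\lambda^\star:=\lambda^+$. By
Lemma~\ref{lem:monotone} it is a maximizer, and $\psi^\star$ is non-decreasing
and satisfies \eqref{eq:sandwich}. Since \eqref{eq:sandwich} implies
\eqref{eq:feasible}, the remaining claims are parts (b) and (c) of
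Lemma~\ref{lem:feasible}. If $r(\Delta)=0$, take $\lambda^\star:=0$. Then
$\psi^\star\equiv0$, every estimator is an $M$-estimator for it, and the bound
is trivial.

(c) Apply Proposition~\ref{prop:lower} along a sequence of strictly feasible $p$
with $A(p)\to c=e^{-r(\Delta)}>0$.
\end{proof}

\begin{remark}[The convex problem]
The set $C$ is convex. The objective in \eqref{eq:program} is concave, being an
infimum of geometric means of positive affine functions of $\lambda$.
\citet{vPZ} write their problem with the constraints
$g_\lambda(-x)g_\lambda(y)\ge e^{2s}$ for all $x\le y$. These follow from
\eqref{eq:sandwich} for non-decreasing $\psi$, and they imply
\eqref{eq:product}. Their problem therefore also has value $r(\Delta)$, attained
at $\lambda^\star$.
\end{remark}

\section{The Fixed-Confidence Regime}\label{sec:confidence}

Since \eqref{eq:two-sided} holds for all $n$ and $\Delta$, the margin may shrink
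with the sample size. Write
$\Delta_n(\beta):=\inf\{\Delta>0:\beta_n(\Delta)\le\beta\}$ for the best margin
at error probability $\beta\in(0,1)$.

\begin{corollary}[High-confidence margins]\label{cor:confidence}
Let $\ell:=\log(1/\beta)\le n$. Then
\[
 nr(\Delta)\ge\ell\quad\Longrightarrow\quad\beta_n(\Delta)\le\beta
 \quad\Longrightarrow\quad nr(\Delta)\ge\ell-2\sqrt\ell-\log2 .
\]
If $r(\Delta)\sim(\Delta/\kappa)^\gamma$ as $\Delta\downarrow0$ for some
$\kappa,\gamma>0$, then $\Delta_n(\beta)\sim\kappa(\ell/n)^{1/\gamma}$ whenever
$\ell\to\infty$ and $\ell/n\to0$.
\end{corollary}

\begin{proof}
The first implication is Theorem~\ref{thm:main}(b). For the second, write
$r=r(\Delta)$ and assume $nr\le\ell$, as otherwise there is nothing to prove.
Then $r\le1$, so $e^r-1\le2r$. Theorem~\ref{thm:main}(c) gives
$\ell\le\log2+nr+2\sqrt{nr}\le\log2+nr+2\sqrt\ell$.

For the last claim, fix $\varepsilon\in(0,1)$ and put
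$d_\pm:=(1\pm\varepsilon)\kappa(\ell/n)^{1/\gamma}$. Then
$nr(d_\pm)\sim(1\pm\varepsilon)^\gamma\ell$, so eventually
$\beta_n(d_+)\le\beta<\beta_n(d_-)$. Since $\beta_n(\cdot)$ is non-increasing,
$d_-\le\Delta_n(\beta)\le d_+$.
\end{proof}

As an illustration, take $\phi(x)=|x|^\alpha$ and $B=\sigma^\alpha$. We quote
the small-margin expansions of $r$ from \citet[Sections~4.1--4.3]{vPZ}. For
$\alpha\ge2$ they give $\gamma=2$ and $\kappa=\sqrt2\,\sigma$. For
$\alpha\in(1,2)$ they give
\[
 \gamma=\frac{\alpha}{\alpha-1},\qquad \kappa=L(\alpha)\,\sigma,\qquad
 L(\alpha)=\frac{\sqrt{\alpha(2-\alpha)}}{(2-\alpha)^{(\alpha-1)/\alpha}}.
\]
Corollary~\ref{cor:confidence} then recovers the sharpness of the constants
$\sqrt2$ and $L(\alpha)$. That paper lets first $n\to\infty$ and then
$\beta\downarrow0$, using a central limit theorem in one case and a Skellam
approximation with Bessel estimates in the other. The corollary treats both
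cases at once, throughout the range $1\ll\log(1/\beta)\ll n$.

\section{Discussion}

\paragraph{Several moment constraints.}
Suppose the class is defined by finitely many bounds $\E\,\phi_k(X-\mu)\le B_k$,
$k=1,\dots,K$, each satisfying the assumptions of Section~\ref{sec:intro}. Give
$g_\lambda$ one nonnegative multiplier for each bound. The function $V$ is then
defined on a subset of $\R^{1+K}$ with the origin in its interior. The
projection in Lemma~\ref{lem:monotone} and the dilation in
Proposition~\ref{prop:lower} apply to each $\phi_k$ separately.
Theorem~\ref{thm:main} thus holds for these classes with the same proof, lower
bound included.

\paragraph{Results not revisited.}
Our proof does not show that the supremum in \eqref{eq:r} is attained, and the
theorem does not assert it. For super-linear $\phi$, \citet{vPZ} prove in
addition that a least-favorable pair exists and locate its support. We have also
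not reproved their evaluations of $r$ for particular classes, or their finer
lower bounds at a fixed value of $\beta$.

\section{Conclusions}

Both halves of the optimal-exponent theorem can be obtained from finitely
supported mirror pairs. Near-maximizers of their affinity bound the error of
every estimator from below. A supporting plane of the associated value function
gives an $M$-estimator with the same exponent. The Cauchy--Schwarz inequality
then identifies this exponent with the Hellinger exponent of the full classes.

\end{document}
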